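\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}
\newtheorem{prob}[defi]{Problem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{The Galois module structure of ideals \\ over a ramified base field}
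\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L/K$ be a finite Galois extension of local fields with group $G$, and let $K/E$ be a finite ramified extension. We study when a fractional ideal of $L$ is free over its associated order in $E[G]$, with no restriction on $G$ or on the residue characteristic $p$. For $E=\Q_p$ we list all the free ideals in terms of ramification data. Burns had treated the case in which $G$ is abelian and $p$ is odd. In particular, a free ideal can only exist if $G_2$ is trivial or $G_1$ is cyclic. For arbitrary $E$ we prove that, if no degree $p$ layer of $L/K$ is almost maximally ramified, then an ideal is free over its associated order if and only if it is free over a Hopf order in $E[G_1]$. This covers all extensions in characteristic $p$. In the remaining case, freeness forces $G_1$ to be cyclic.
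\end{abstract}

\noindent\textbf{\textit{MSC---}} 11R33, 11S15, 16T05

\section{Introduction}

Let $p$ be a prime. By a local field we mean a complete discretely valued field, of characteristic $0$ or $p$, whose residue field is finite of characteristic $p$. Let $E\subseteq K\subseteq L$ be finite extensions of local fields, with $L/K$ Galois of group $G$. The field $L$ is a free $E[G]$-module, and each fractional ideal $I=\pp_L^h$ is a lattice in it. If $I$ is free over some order of $E[G]$, that order must be the associated order
$$\A_{E[G]}(I)=\{a\in E[G]\,\mid\,aI\subseteq I\}.$$
Two choices of $E$ are classical. Deciding freeness for $E=K$ is the local Leopoldt problem. The choice $E=\Q_p$ is the local counterpart of the study of rings of integers as $\Z[G]$-modules. We refer to \cite{thomas} for a survey.

Write $G_i$ for the ramification groups in the lower numbering. Freeness over the group ring itself is understood, by work of Ullom \cite{ullom} and K\"ock; explicit generators were given by Johnston \cite{johnston}.

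\begin{thm}[\cite{kock}, Theorem 1.1]\label{thm:kock} The ideal $\pp_L^h$ is $\OO_K[G]$-free if and only if $G_2=1$ and $h\equiv1\pmod{|G_1|}$.
\end{thm}

For larger orders and $E=K$, the answer is intricate already in degree $p$; see Bertrandias and Ferton \cite{bf} and, for arbitrary ideals, Gil-Mu\~noz \cite{gil}. In higher degree there are numerical criteria for extensions with a scaffold \cite{bce}. The main general source of free modules is Hopf orders: $\OO_L$ is free over $\A_{K[G]}(\OO_L)$ whenever the latter is a Hopf order (see \cite{ch,childs}). For totally ramified abelian extensions of degree $p^k$ of a $p$-adic field, Byott \cite{byott} showed that if $\OO_L$ is Hopf-Galois for its associated order, then all ramification jumps are $-1$ modulo $p^k$. Bondarko \cite{bon1} decided when $\OO_L$ is free, and when it is free over a Hopf order, for totally ramified abelian $p$-extensions whose different is generated by an element of $K$. He later studied other ideals in abelian $p$-extensions \cite{bon2}.

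For $E=\Q_p$, the closest work is that of Burns \cite{burns}. For $p$ odd, he classified the \emph{abelian} extensions $L/K$ that have an ideal which is free over its associated order in $\Q_p[G]$. This leaves open non-abelian groups, the prime $2$ and other coefficient fields. We consider all three at once, under the sole assumption that $K/E$ is ramified.

\begin{prob}\label{prob} Suppose that the ramification index $e=e(K/E)$ is at least $2$. Determine the ideals $I$ of $L$ that are free over $\A_{E[G]}(I)$.
\end{prob}

Put $P=G_1$, $F=L^P$, $|P|=q=p^k$ and $m=[G_0:G_1]$. Let $t_1\leq\dots\leq t_k$ be the lower ramification jumps of $L/F$, counted with multiplicity, and call
$$\cc_i=p^iv_F(p)-(p-1)t_i,\qquad1\leq i\leq k.$$
These numbers are non-negative, and infinite in characteristic $p$. The inequality $\cc_i<p$ says that the $i$-th layer of $L/F$ is almost maximally ramified. We call $L/K$ \textbf{exceptional} if it holds for some $i$. Our first main result shows that, outside this case, Hopf orders account for every free ideal.

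\begin{thm}\label{thm:hopf} Suppose that $e\geq2$ and let $I=\pp_L^h$.
\begin{enumerate}[label=\arabic*)]
\item\label{hopf1} If $L/K$ is not exceptional, the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $I$ is free over $\A_{E[G]}(I)$.
\item $I$ is projective over $\A_{E[G]}(I)$.
\item $\A_{E[P]}(I)$ is a Hopf order and $I$ is free over it.
\end{enumerate}
When they hold, there are signs $\eta_1,\dots,\eta_k\in\{\pm1\}$ such that
\begin{equation}\label{eq:congr}
t_i\equiv\eta_i\pmod{p^iem},\qquad h\equiv h_*:=-\sum_{\eta_i=1}(p-1)p^{k-i}\pmod{q}.
\end{equation}
\item\label{hopf2} If $L/K$ is exceptional and $I$ is free over $\A_{E[G]}(I)$, then $P$ is cyclic. Moreover, either $\cc_1<p$, or else $p=2$, $m=1$, $t_1=1$ and $\cc_2=1$.
\end{enumerate}
\end{thm}

The $t_i$ are congruent to each other modulo $p$ \cite[IV, Proposition 11]{serre}. So for odd $p$ the signs agree, and \eqref{eq:congr} leaves only $h\equiv0$ or $h\equiv1\pmod q$. The assumption $e\geq2$ cannot be dropped: for $E=K$, the ring $\OO_L$ is free whenever $G_2=1$ \cite{johnston}.

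Our second main result is a complete and explicit solution of Problem \ref{prob} for $E=\Q_p$.

\begin{thm}\label{thm:Qp} Let $K/\Q_p$ be a finite extension with ramification index $e\geq2$, and let $L/K$ be any finite Galois extension. Then $\pp_L^h$ is free over its associated order in $\Q_p[G]$ if and only if one of the following holds.
\begin{enumerate}[label=\arabic*)]
\item\label{Qp1} $G_2=1$ and $h\equiv1\pmod q$.
\item\label{Qp2} $P$ is cyclic and non-trivial, $\cc_1<p$, and:
\begin{enumerate}[label=\alph*)]
\item the $k$ digits in base $p$ of the remainder of $h-1$ modulo $q$ are all at least $\cc_1$;
\item for each orbit $O$ of multiplication by $p$ on $\Z/m\Z$, the number
$$\#\{0\leq i<t_1\,\mid\,(\lceil h/p^j\rceil+i)\bmod m\in O\}$$
is the same for all $0\leq j\leq k$.
\end{enumerate}
\item\label{Qp3} $p=2$, $G_0$ is cyclic of order $q\geq4$, $t_1=1$, $t_2=4e-1$ and $h\equiv q/2\pmod q$.
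\end{enumerate}
\end{thm}

For $G$ abelian and $p$ odd, this falls within the scope of \cite{burns}. Condition b) is a non-abelian phenomenon: if $G_0$ is abelian, then $m\mid t_1$ and it holds trivially. For the ring of integers, the two theorems take the following form.

\begin{coro}\label{coro:OL} Suppose that $e\geq2$.
\begin{enumerate}[label=\arabic*)]
\item If $L/K$ is not exceptional, then $\OO_L$ is free over $\A_{E[G]}(\OO_L)$ if and only if $\OO_L/\OO_F$ is Hopf-Galois for some Hopf order in $E[P]$.
\item If $E=\Q_p$, then $\OO_L$ is free over $\A_{E[G]}(\OO_L)$ if and only if $L/K$ is tame, or $P$ is cyclic and $\cc_1<p$.
\end{enumerate}
\end{coro}

Two situations are not settled here. We say nothing when $K/E$ is unramified, which includes $E=K$. When $E\neq\Q_p$ and $L/K$ is exceptional with $P$ cyclic, we only obtain necessary conditions.

\subsection*{Structure of the paper}

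Section \ref{sec:prelim} gathers the background, and Section \ref{sec:red} reduces to totally ramified extensions. In Section \ref{sec:rigid} we show that $e\geq2$ forces a projective ideal to have many endomorphisms, and we use a grading to remove the tame part of $G$. The two statements of Theorem \ref{thm:hopf} are proved in Sections \ref{sec:nonexc} and \ref{sec:exc}. Theorem \ref{thm:Qp} is proved in Section \ref{sec:Qp}.

\section{Preliminaries}\label{sec:prelim}

For a local field $F$, the symbols $\OO_F$, $\pp_F$, $\pi_F$, $v_F$ and $\overline F$ denote its valuation ring, maximal ideal, a uniformizer, the normalized valuation and the residue field. Ideals are fractional and non-zero. For a finite group $N$ we put $T_N=\sum_{\sigma\in N}\sigma$ and, in characteristic $0$, $\ee_N=T_N/|N|$.

\subsection{Lattices and orders}

Orders in a group algebra $E[\Gamma]$ are assumed to contain $\OO_E[\Gamma]$. A homomorphism of $\OO_E[\Gamma]$-lattices is linear over every order that acts on both. Since $\OO_E$ is complete, indecomposable lattices have local endomorphism rings and the Krull-Schmidt theorem holds.

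\begin{lem}\label{lem:proj} Let $X$ be an $\OO_E[\Gamma]$-lattice.
\begin{enumerate}[label=\arabic*)]
\item\label{proj1} If $X$ is projective over an order $\A$, it is projective over every larger order that preserves it.
\item\label{proj2} If $X$ is projective over $\A$ and $N$ is normal in $\Gamma$, then $T_NX$ is projective over the image of $\A$ in $E[\Gamma/N]$. Likewise, $\varepsilon X$ is projective over $\varepsilon\A$ for each central idempotent $\varepsilon$ of $E[\Gamma]$.
\item\label{proj3} Let $\Gamma=P\rtimes C$ with $p\nmid|C|$. If $X$ is projective over a $C$-stable order $\Lambda$ in $E[P]$, or in a direct factor of $E[P]$, then it is projective over $\bigoplus_{c\in C}\Lambda c$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first two statements, write $\A^r=X\oplus X'$ and multiply by the larger order, by $T_N$ or by $\varepsilon$. For the third, average a $\Lambda$-linear splitting over $C$.
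\end{proof}

We extend functions $f\in\Map(P,E)$ linearly to $E[P]$. The dual of an order $\Lambda\subset E[P]$ is $\Lambda^\vee=\{f\mid f(\Lambda)\subseteq\OO_E\}$. Let $S$ be the linear map on $E[P]$ with $S(\sigma)=\sigma^{-1}$. Then $\Lambda$ is a \textbf{Hopf order} if $S(\Lambda)=\Lambda$ and $\Lambda^\vee$ is closed under the pointwise product. In that case $\Lambda^\vee$, with $P$ acting by translations, is $\Lambda$-free of rank one, by the theorem of Larson and Sweedler (see \cite[\S3]{childs}).

For a Galois extension $L/F$ with group $P$ we identify the rings
\begin{equation}\label{eq:tensor}
L\otimes_FL=\Map(P,L),\qquad(y\otimes z)(\sigma)=y\,\sigma(z).
\end{equation}
We say that $\OO_L/\OO_F$ is \textbf{Hopf-Galois} for a Hopf order $\Lambda$ if $\OO_L\otimes_{\OO_F}\OO_L=\OO_L\Lambda^\vee$.

\subsection{Ramification in $p$-extensions}

We use freely the results of \cite[III and IV]{serre}. Let $L/F$ be a totally ramified Galois extension with group $P$ of order $q=p^k$. Refining the ramification filtration gives a tower $F=L_0\subset\dots\subset L_k=L$ of Galois extensions of $F$ such that $L_j/L_i$ has lower jumps $t_{i+1},\dots,t_j$. Put $s=\sum_i(p-1)p^{k-i}t_i$. The different $\mathfrak D$ of $L/F$ has valuation $s+q-1$, and hence
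\begin{equation}\label{eq:trace}
\pp_L^{x+1}\cap F=\pp_F^{1+\lfloor x/q\rfloor},\qquad T_P(\pp_L^{x+1})=\pp_F^{1+\lfloor(x+s)/q\rfloor}.
\end{equation}

Suppose that $P=\langle\sigma\rangle$ has order $p$, and write $t=t_1$, $\cc=\cc_1$. Then $\cc\geq0$, and $p\nmid t$ unless $\cc=0$ \cite[III, \S2]{fv}. We have $v_L((\sigma-1)y)\geq v_L(y)+t$, with equality if $p\nmid v_L(y)$. In characteristic $0$, formula \eqref{eq:trace} gives
\begin{equation}\label{eq:idem}
\ee_P\,\pp_L^{x+1}=\pp_F^{1+\lfloor(x-\cc)/p\rfloor}.
\end{equation}

The next lemma is a standard consequence of local class field theory.

\begin{lem}\label{lem:c} Suppose that $2\leq v_F(p)<\infty$, and let $1\leq i<k$. Then $\cc_{i+1}\geq\min\{\cc_i,(p-1)^2t_i\}$. If $P$ is cyclic and $\cc_i<p$, then $\cc_{i+1}=\cc_i$.
\end{lem}
\begin{proof}
Put $w=v_{L_{i-1}}(p)$. The abelian extension $L_{i+1}/L_{i-1}$ has upper jumps $t_i$ and $u=t_i+(t_{i+1}-t_i)/p$, and
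$$\cc_i=pw-(p-1)t_i,\qquad\cc_{i+1}=p^2w-p(p-1)u+(p-1)^2t_i.$$
View its characters $\chi$ as characters of $L_{i-1}^\times$. The higher unit groups satisfy $U^{j+w}=(U^j)^p$ for $j>w/(p-1)$, and each $\chi^p$ is trivial on $U^{t_i+1}$. Hence $u\leq w+\max\{t_i,w/(p-1)\}$, which gives the inequality. If $\cc_i<p$, then $t_i>w/(p-1)$, as $w\geq2$. In the cyclic case some $\chi^p$ is non-trivial on $U^{t_i}$, so $u=t_i+w$ and $\cc_{i+1}=\cc_i$.
\end{proof}

\subsection{The Tate-Oort generator}\label{sec:TO}

Let $Z=\langle\sigma\rangle$ have order $p$. By Tate and Oort \cite{to} (see also \cite[\S4]{gil}), there are $\Psi\in\Z_p[Z]$ and $\lambda\in p\Z_p^\times$ such that $\Psi$ is a unit multiple of $\sigma-1$ and
$$\Psi^p=\lambda\Psi.$$
For $p=2$ take $\Psi=\sigma-1$. For odd $p$ take $\Psi=-\sum_{a=1}^{p-1}\omega(a)^{-1}\sigma^a$, where $\omega$ is the Teichm\"uller character. The element $\Psi^{p-1}-\lambda$ is killed by $\sigma-1$ and has augmentation $-\lambda$, so it lies in $\Z_p^\times T_Z$. In characteristic $p$ we use the images of these elements, so that $\lambda=0$.

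Let $L/L'$ be ramified with group $Z$ and jump $t$ prime to $p$. Choose $\theta\in L$ with $v_L(\theta)=h+r\equiv t\pmod p$ and $0\leq r<p$. For $0\leq i<p$ the valuations $v_L(\Psi^i\theta)=h+r+it$ are distinct modulo $p$. As in \cite{bf} and \cite[\S7]{gil}, it follows that
\begin{equation}\label{eq:basis}
\pp_L^h=\bigoplus_{i=0}^{p-1}\pp_{L'}^{-d(i)}\,\Psi^i\theta,\qquad d(i)=\Big\lfloor\frac{r+it}{p}\Big\rfloor.
\end{equation}

\section{Reduction to totally ramified extensions}\label{sec:red}

Let $K'=L^{G_0}$, and let $E'\subseteq K'$ be the maximal unramified extension of $E$ in $L$. Then $L/E'$ is totally ramified and $[K':E']=e$. Put $\A_0=\A_{E[G_0]}(I)$. The use of induced modules in the next proof goes back to Berg\'e \cite{berge}.

\begin{pro}\label{pro:red} The ideal $I$ is free (resp.\ projective) over $\A_{E[G]}(I)$ if and only if it is free (resp.\ projective) over $\A_0$. If it is projective, then it is also projective over the order $\OO_{E'}\otimes_{\OO_E}\A_0$ of $E'[G_0]$.
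\end{pro}
\begin{proof}
Let $f=[G:G_0]$. The ring $\OO_{K'}\otimes_{\OO_K}\OO_{K'}$ is a product of $f$ copies of $\OO_{K'}$, which $G/G_0$ permutes simply transitively through the second factor. Hence
$$I^f\cong\OO_{K'}\otimes_{\OO_K}I\cong\mathrm{Ind}_{G_0}^GI.$$
Since $\A_0$ is stable under conjugation by $G$, the associated order of the induced lattice is $\A=\bigoplus_{g\in G/G_0}g\A_0$. Thus $\A_{E[G]}(I)=\A$ is free over $\A_0$, and $I^f\cong\A\otimes_{\A_0}I$. The first statement follows, by the Krull-Schmidt theorem. For the second, $I$ is a direct summand of $\OO_{E'}\otimes_{\OO_E}I$ because $E'/E$ is unramified.
\end{proof}

\begin{lem}\label{lem:length} Suppose that $e\geq2$ and that $I$ is free over $\A_0$. Let $J\supseteq J'$ be ideals of an intermediate field $L'$ of $L/K'$. Assume that both are obtained from $I$ by operations of the form $X\mapsto X^N$, $X\mapsto T_NX$ and $X\mapsto\alpha X$, with $N\leq G_0$ and $\alpha\in E^\times$. Then $J'\neq\pp_{L'}J$.
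\end{lem}
\begin{proof}
These operations commute with direct sums, so the $\OO_E$-length of $J/J'$ is divisible by $[K':E]=e[E':E]$. The length of $J/\pp_{L'}J$ is $[E':E]$.
\end{proof}

\section{Rigid ideals}\label{sec:rigid}

In this section and in Sections \ref{sec:jumps} and \ref{sec:hopf}, we assume that $L/E$ is totally ramified and that $e=[K:E]\geq2$. Then $G=P\rtimes C$ with $C$ cyclic of order $m$, and $E$ contains the $m$-th roots of unity. Put $n=[F:E]=em$.

Let $\EE(I)=\End_{\OO_E[P]}(I)$. Its elements extend to $E[P]$-linear maps of $L$. They need not be $F$-linear, but they preserve $L^N$ for every $N\leq P$, and in particular they preserve $F$.

\begin{defi} The ideal $I$ is \textbf{rigid} if the image of $\EE(I)$ in $\End_E(F)$ is a maximal order.
\end{defi}

This notion only involves $L/F$ and $E$. It has two immediate consequences. If $I$ is rigid, then any two $\EE(I)$-stable ideals of $F$ differ by a power of $\pi_E$. Moreover, for $N$ normal in $P$, every $\EE(I)$-stable ideal of $L^N$ is rigid for $L^N/F$.

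\begin{pro}\label{pro:rigid} If $I$ is projective over some order $\A$ of $E[G]$, then $I$ is rigid.
\end{pro}
\begin{proof}
Let $J=T_PI$ and let $R$ be the image of $\EE(I)$ in $\End_{\OO_E}(J)$. The map $T_P\colon I\to J$ is $\A$-linear and onto. By projectivity, each $C$-equivariant endomorphism of $J$ lifts to $I$, and so belongs to $R$. Multiplication by $\pi_F$ also belongs to $R$.

Choose $\pi_F$ with $\pi_F^m\in K$ and write $J=\pi_F^a\OO_F$. Let $U_{i,j}$ be the matrix units for the $\OO_E$-basis $\{\pi_F^{a+i}\}_{0\leq i<n}$. If $i\equiv j\pmod m$, then $U_{i,j}$ commutes with $C$, so it lies in $R$. Hence $U_{i+1,i}=\pi_FU_{i,i}\in R$ for $i<n-1$, and so $U_{i,j}\in R$ for all $i\geq j$. Given $i<n-1$, put $j=\min\{i,n-1-m\}$, which is non-negative because $n\geq2m$. Then $j\leq i<j+m$, and
$$U_{i,i+1}=U_{i,j}\,U_{j,j+m}\,U_{j+m,i+1}\in R.$$
Therefore $R=\End_{\OO_E}(J)$.
\end{proof}

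\begin{lem}\label{lem:QM} If $I$ is rigid, then $I\cong Q^n\oplus M$ as $\OO_E[P]$-lattices, where $Q$ is indecomposable, $Q^P$ has rank one and $M^P=0$.
\end{lem}
\begin{proof}
The ring $\EE(I)$ maps onto $\mathrm M_n(\OO_E)$, so $\mathrm M_n(\overline E)$ is a simple factor of $\EE(I)$ modulo its radical. In a decomposition of $I$ into indecomposables, exactly $n$ summands belong to this factor. They are isomorphic, and their projectors have rank one on $F$. The other projectors vanish in $\mathrm M_n(\overline E)$, and hence on $F$.
\end{proof}

Suppose that $M=0$, or that $P$ is abelian and $\mathrm{char}(E)=0$. Then the summand $Q^n$ equals $\varepsilon I$ for a central idempotent $\varepsilon$ of $E[P]$, and $Q$ has rank $\dim_E\varepsilon E[P]$. In the first case $\varepsilon=1$. In the second, each simple $E[P]$-module occurs exactly $n$ times in $L$, so those in $EQ$ occur there once and do not occur in $EM$. For $c\in C$, the lattice $cQ$ is an indecomposable summand of $I$ with non-zero invariants, so $cQ\cong Q$. Thus $\varepsilon$ is central in $E[G]$.

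The next proof replaces an isomorphism of graded lattices by a homogeneous one. In degree $p$, this device is used in \cite[\S10]{gil}.

\begin{pro}\label{pro:tame} Let $I$ be projective over an order $\A$ of $E[G]$. Suppose that $M=0$, or that $P$ is abelian and $\mathrm{char}(E)=0$. Then $\Lambda=\varepsilon\A\cap E[P]$ is a local ring, $Q\cong\Lambda$, and $\varepsilon I$ is free over $\varepsilon\A$.
\end{pro}
\begin{proof}
For each character $\chi$ of $C$, let $\ee_\chi\in\OO_E[C]$ be its idempotent, and write $\varepsilon\A\ee_\chi=\Lambda_\chi\ee_\chi$ with $\Lambda_\chi\subset\varepsilon E[P]$. The lattice $\Lambda_\chi$ contains $\varepsilon$, has the same rank as $Q$, and is stable under conjugation by $C$. Also $\Lambda_\chi\Lambda_\chi^C\subseteq\Lambda_\chi$, since $\Lambda_\chi^C$ commutes with $\ee_\chi$. In particular $\Lambda_\chi^C$ is a ring.

An indecomposable $G$-summand of the projective module $\varepsilon I$ is isomorphic to a summand of some $\Lambda_\chi\ee_\chi$. As a $P$-lattice it is a sum of copies of $Q$, so it is the whole of $\Lambda_\chi\ee_\chi$. The $P$-invariants of the latter afford $\chi$, while $F\cong E[C]^e$. Hence each $\chi$ occurs $e$ times. This proves that $\varepsilon I\cong(\varepsilon\A)^e$ and that $\Lambda_\chi\cong Q$ for all $\chi$.

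Let $\chi,\psi$ be two characters. The $P$-homomorphisms $\Lambda_\chi\to\Lambda_\psi$ are the right multiplications by the elements of $\{b\in\varepsilon E[P]\mid\Lambda_\chi b\subseteq\Lambda_\psi\}$. This lattice is $C$-stable, so it is graded by the characters of $C$. As $\End(Q)$ is local, a sum of non-isomorphisms is not an isomorphism. Hence $\Lambda_\psi=\Lambda_\chi b$ for some homogeneous $b$. Being a unit of $\varepsilon E[P]$, the element $b$ has non-zero augmentation, so it is fixed by $C$. Thus $b\in\Lambda_\psi^C$ and $b^{-1}\in\Lambda_\chi^C$. The first relation shows that $b$ is integral over $\OO_E$, so $b\in\OO_E[b^{-1}]\subseteq\Lambda_\chi^C$ and $\Lambda_\psi\subseteq\Lambda_\chi$.

By symmetry, all the $\Lambda_\chi$ coincide. Since $\sum_\chi\ee_\chi=1$, they equal $\Lambda$. Finally, $\Lambda^{\mathrm{op}}\cong\End(Q)$ is local.
\end{proof}

\section{The non-exceptional case}\label{sec:nonexc}

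\subsection{The ramification jumps}\label{sec:jumps}

\begin{pro}\label{pro:jumps} Suppose that $\cc_i\geq p$ for all $i$ and that $I=\pp_L^h$ is rigid. Then \eqref{eq:congr} holds for suitable signs $\eta_i$, and $M=0$.
\end{pro}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $L'=L_{k-1}$, $Z=\Gal(L/L')$, $t=t_k$ and $n'=v_{L'}(\pi_E)=p^{k-1}n$. Since $\cc_k>0$, we have $p\nmid t$, and we adopt the notation of \eqref{eq:basis}.

\emph{Step 1: any two $\EE(I)$-stable ideals of $L'$ differ by a power of $\pi_E$.} Both are rigid, so the induction hypothesis applies to them. The signs depend only on $L'/F$, because $p^in\geq4$. Hence the two ideals differ by a power of $\pi_F$. Their intersections with $F$ are $\EE(I)$-stable and differ by the same power, so its exponent is a multiple of $n$.

\emph{Step 2: $n'$ divides every $d(i)$.} We have $T_Z\Psi=0$. Also $v_L(T_Z\theta)=h+r+(p-1)t$, because $v_L(\lambda)>(p-1)t$. Therefore
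$$T_ZI=\OO_{L'}T_Z\theta,\qquad I^Z=\pp_{L'}^{-d(p-1)}T_Z\theta,$$
and Step 1 gives $n'\mid d(p-1)$. Since $\cc_k\geq p$, we have $p\,d(p-1)\leq r+(p-1)t<v_L(\lambda)$. As $\lambda\in E$, it follows that
\begin{equation}\label{eq:room}
v_{L'}(\lambda)-d(p-1)\geq n'.
\end{equation}
Suppose that $n'\nmid d(i)$ for some $1\leq i\leq p-1$. Choose $a\in\Z$ such that $b=an'-d(i)$ satisfies $0<b<n'$, and consider the $\EE(I)$-stable lattice
$$X=\{y\in I\,\mid\,\Psi^iy\in\pi_E^aI\}.$$
Let $y=\sum_ly_l\Psi^l\theta\in X$ with $y_l\in L'$. Since $\Psi^p=\lambda\Psi$, the coefficient of $\Psi^i\theta$ in $\Psi^iy$ is $y_0+\lambda y_{p-1}$. By \eqref{eq:basis} it lies in $\pp_{L'}^b$, and by \eqref{eq:room} so does $\lambda y_{p-1}$. Thus $y_0\in\pp_{L'}^b$. Conversely $\pp_{L'}^b\theta\subseteq X$. So $T_ZX=\pp_{L'}^b\,T_ZI$, contrary to Step 1.

\emph{Step 3: the congruences.} Write $r+it=p\,d(i)+r_i$ with $0\leq r_i<p$. By Step 2, all the differences $r_{i+1}-r_i$ are congruent to $t$ modulo $pn'$. They have absolute value less than $p$, and $pn'\geq2p$, so they share a value $\eta_k$. It is not $0$, because $p\nmid t$. As $r_0,\dots,r_{p-1}$ lie in $[0,p-1]$, either $\eta_k=1$ and $r=0$, or $\eta_k=-1$ and $r=p-1$. Thus $t\equiv\eta_k\pmod{p^kn}$. From $h+r\equiv t\pmod p$ we get $h=p\lceil h/p\rceil-(p-1)$ in the first case and $h=p\lceil h/p\rceil$ in the second. The induction hypothesis for $I^Z=\pp_{L'}^{\lceil h/p\rceil}$ now gives \eqref{eq:congr}.

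\emph{Step 4: $M=0$.} By induction, every non-zero direct summand of $I^Z$ has non-zero $P$-invariants, so $M^Z=0$. Choose $\beta\in E$ with $v_L(\beta)=t-\eta_k$, and put $\Phi=\Psi/\beta$. By Step 3, $p\,d(i)=i(t-\eta_k)$, so $I=\bigoplus_i\OO_{L'}\Phi^i\theta$. Moreover $\Phi^p=\lambda'\Phi$, where $\lambda'=\lambda\beta^{1-p}$ has valuation $\cc_k+(p-1)\eta_k>0$ in $L$. Hence $\OO_E[\Phi]$ is a local order in $E[Z]$ over which $I$ is free. The summand $M$ is then free over it as well, and $M^Z=0$ forces $M=0$.
\end{proof}

\subsection{The Hopf order}\label{sec:hopf}

We now study the pointwise product on the associated order through the identification \eqref{eq:tensor}. This technique is due to Bondarko \cite{bon1}.

\begin{pro}\label{pro:hopf} Suppose that \eqref{eq:congr} holds and that $I$ is free over a local order $\Lambda$ of $E[P]$. Then $\Lambda$ is a Hopf order. If $h_*=0$, then $\OO_L/\OO_F$ is Hopf-Galois for $\Lambda$.
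\end{pro}
\begin{proof}
Multiplying by a power of $\pi_F$, we may assume that $h=h_*$, so that $1-q\leq h\leq0$. Then $1\in I$, $\pi_F^{-1}\notin I$ and $I\cdot I\subseteq\pi_F^{-1}I$. By \eqref{eq:congr},
$$v_L(\mathfrak D)=\sum_i(p-1)p^{k-i}(t_i+1)\equiv-2h\pmod{qn}.$$
So there is $\delta\in E$ with $v_L(\delta)=v_L(\mathfrak D)+2h$. The form $\delta^{-1}T_P(yz)$ is then a perfect $P$-invariant pairing $I\times I\to\OO_F$. The adjoint of $a\in E[P]$ is $S(a)$, so $S(\Lambda)=\Lambda$. Since $1\in I\setminus\pi_FI$, there is $\theta\in I$ with $T_P\theta=\delta$, and $T_PI=\delta\OO_F$.

For $f\in\Map(P,L)$ put $\widehat f=\sum_\sigma f(\sigma)\sigma$. If $f=y\otimes z$, then $\widehat f$ acts on $L$ by $w\mapsto y\,T_P(zw)$. Write $I\otimes I$ for the tensor product over $\OO_F$. By perfectness, $f\in I\otimes I$ if and only if $\delta^{-1}\widehat f$ preserves $I$. Therefore
$$\FF:=\Map(P,E)\cap(I\otimes I)\quad\hbox{satisfies}\quad\widehat\FF=\delta\Lambda.$$

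\emph{Step 1: $\Map(P,E)\cap\pi_F^{-1}(I\otimes I)=\FF$.} The radical $\mathfrak r$ of $\Lambda$ consists of the elements with augmentation in $\pp_E$. Thus $T_P$ induces a surjection $I/\mathfrak rI\to\delta\OO_F/\pi_E\delta\OO_F$ of $n$-dimensional $\overline E$-spaces. By Nakayama's lemma, $\theta,\pi_F\theta,\dots,\pi_F^{n-1}\theta$ is a $\Lambda$-basis of $I$. It includes $\pi_F\theta$, because $n\geq2$. So any $a\in E[P]$ with $\pi_FaI\subseteq I$ lies in $\Lambda$, which is the claim.

\emph{Step 2: $\FF=\Lambda^\vee$.} Let $P$ act on $\Lambda^\vee$ by left multiplication on $\widehat f$, which makes it the dual of the lattice $\Lambda$. Since $\Hom_{\OO_E}(\OO_F,\OO_E)\cong\OO_F$, we have
$$(\Lambda^\vee)^n\cong\Hom_{\OO_E}(I,\OO_E)\cong\Hom_{\OO_F}(I,\OO_F)\cong I\cong\Lambda^n.$$
Hence $\Lambda^\vee$ is $\Lambda$-free of rank one. The functions in $\FF$ take values in $E\cap\pp_L^{2-2q}=\OO_E$, so $\delta\Lambda\subseteq\OO_E[P]$. Thus the function $\varphi$ with $\widehat\varphi=\delta\cdot1$ lies in $\Lambda^\vee$. From $1\otimes1\in\FF$ we get $T_P/\delta\in\Lambda$. Evaluation at this element is a $P$-invariant map $\Lambda^\vee\to\OO_E$ that sends $\varphi$ to $1$. So $\varphi\notin\mathfrak r\Lambda^\vee$, and $\varphi$ generates $\Lambda^\vee$. This gives $\widehat{\Lambda^\vee}=\delta\Lambda=\widehat\FF$.

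\emph{Step 3: $\FF$ is closed under products.} For $f\in\FF$ and $a\in\Lambda$, define $f|a\in\FF$ by $(f|a)(\sigma)=f(a\sigma)$. This makes $\FF$ a right $\Lambda$-module. Let $a_0=1,a_1,\dots,a_{q-1}$ be an $\OO_E$-basis of $\Lambda$ in which $a_j$ has augmentation $0$ for $j\geq1$. In the dual basis $f_0,\dots,f_{q-1}$ of $\FF$, the function $f_0$ is the constant $1$. Define
$$\iota\colon\FF\to I,\qquad\iota(f)=\delta^{-1}S(\widehat f\,)\,\theta=\delta^{-1}\sum_{\tau\in P}f(\tau)\,\tau^{-1}\theta.$$
Then $\iota(1)=1$. The function $\tau\mapsto f(\tau\sigma)$ equals $\sum_jf(a_j\sigma)f_j$, and $\iota$ sends it to $\sigma(\iota f)$. Letting $\sigma$ vary, we obtain the identity
$$1\otimes\iota(f)=f+\sum_{j\geq1}(\iota(f_j)\otimes1)\,(f|a_j)$$
in $\Map(P,L)$. Fix $g\in\FF$, and suppose that $(f|a_j)g\in\FF$ for all $j\geq1$. Multiplying the identity by $g$, we find that
$$fg\in I\otimes(I\cdot I)+(I\cdot I)\otimes I\subseteq\pi_F^{-1}(I\otimes I),$$
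so $fg\in\FF$ by Step 1. Since $a_j\in\mathfrak r$ for $j\geq1$, this shows that $(\FF|\mathfrak r^{l+1})g\subseteq\FF$ implies $(\FF|\mathfrak r^l)g\subseteq\FF$. The inclusion holds for large $l$, as the powers of $\mathfrak r$ tend to $0$. Hence it holds for $l=0$, and $\Lambda$ is a Hopf order.

Finally, let $h=0$. Then $\OO_L\FF\subseteq\OO_L\otimes\OO_L$ by definition. For $y\in\OO_L$ we have $1\otimes y=\sum_j(a_jy)f_j\in\OO_L\FF$, so equality holds.
\end{proof}

\subsection{Conclusion of the proof}

We return to the general situation of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:hopf} \ref{hopf1}]
Clearly a) implies b). Put $\Lambda=\A_{E[P]}(I)=\A_0\cap E[P]$, which is stable under conjugation by $G$. If $I$ is projective over $\Lambda$, then b) follows from Lemma \ref{lem:proj} and Proposition \ref{pro:red}. In particular, c) implies b).

Assume b). By Proposition \ref{pro:red}, $I$ is projective over $\A'=\OO_{E'}\otimes\A_0$, and we apply the preceding results to $E'\subseteq K'\subseteq L$. Propositions \ref{pro:rigid} and \ref{pro:jumps} give \eqref{eq:congr} and $M=0$. By Proposition \ref{pro:tame}, $I$ is free over $\A'$ and over the local order $\A'\cap E'[P]=\OO_{E'}\otimes\Lambda$. Hence it is free over $\A_0$, which gives a), and over $\Lambda$. By Proposition \ref{pro:hopf}, $\OO_{E'}\otimes\Lambda$ is a Hopf order. Intersecting it with $E[P]$, and its dual with $\Map(P,E)$, we see that $\Lambda$ is one too.
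\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:OL} 1)]
If $\OO_L$ is free, then $h_*=0$, and Proposition \ref{pro:hopf} applies as above. Conversely, suppose that $\OO_L\otimes_{\OO_F}\OO_L=\OO_L\Lambda^\vee$ for a Hopf order $\Lambda$. Letting $P$ act on the second factor, we see that a direct sum of $q$ copies of $\OO_L$ is $\Lambda$-free. So $\OO_L$ is projective over $\A_{E[P]}(\OO_L)$, and we have just seen that this implies b).
\end{proof}

\begin{rmk}\normalfont Both signs occur with $P$ non-cyclic and $G_2\neq1$. Let $E$ have characteristic $p$ and contain $\mathbb F_q$, let $m\mid q-1$, and let $0\neq\beta\in\pp_E$. For $\eta=\pm1$, define $F=K(\pi_F)$ and $L=F(y)$ by $\pi_F^m=\pi_K$ and $y^q-\beta^{q-1}y=\pi_F^{-\eta}$. Then $G=\mathbb F_q\rtimes\mu_m$. The ideal $\bigoplus_{i<q}\OO_Fy^i$ is $\OO_L$ if $\eta=-1$ and $\pp_L^{1-q}$ if $\eta=1$. As a $P$-lattice it is a sum of copies of the Hopf algebra $\OO_E[Y]/(Y^q-\beta^{q-1}Y)$, so it satisfies c). In characteristic $0$, Taylor's Kummer extensions of Lubin-Tate formal groups \cite{taylor} play the same role for $\eta=-1$.
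\end{rmk}

\section{The exceptional case}\label{sec:exc}

\begin{proof}[Proof of Theorem \ref{thm:hopf} \ref{hopf2}]
Here the characteristic is $0$, and $w=v_F(p)\geq2$. By Proposition \ref{pro:red}, $I$ is free over $\A_0$. Let $i$ be the least index with $\cc_i<p$.

\emph{The case $i=1$.} Suppose that $P$ is not cyclic. Let $N_0$ be its Frattini subgroup, $V=P/N_0$ and $J=T_{N_0}I$. By Proposition \ref{pro:red} and Lemma \ref{lem:proj} \ref{proj2}, $J$ is projective over an order of $E'[G_0/N_0]$. As $V$ is abelian, Proposition \ref{pro:tame} shows that $J$ has a direct summand $\varepsilon J\cong\Lambda^n$, where $\Lambda$ is a local order in $\varepsilon E'[V]$ and $\varepsilon\ee_V=\ee_V$.

Let $N\leq V$ have index $p$. The jump of the corresponding degree $p$ extension of $F$ is at least $t_1$, so its invariant $\cc$ is less than $p$. By \eqref{eq:trace} and \eqref{eq:idem}, the exponents of the ideals $\ee_VJ\supseteq(\ee_NJ)^V$ differ by at most $1$. By Lemma \ref{lem:length}, they are equal. Thus $\ee_V$ preserves $\ee_NJ$, and hence its summand $\ee_N\Lambda$. The latter is a local ring with identity $\ee_N\varepsilon$, so $\ee_N\varepsilon=\ee_V$. Every non-trivial character of $V$ has a kernel of index $p$, so $\varepsilon=\ee_V$. In particular $\ee_VJ\subseteq J$.

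Now take $N\leq V$ of index $p^2$, and put $J'=\ee_NJ$. It is preserved by $\ee_V$, so $T_{V/N}J'=p^2(J'\cap F)$. The upper jumps $u_1\leq u_2$ of $V/N$ are jumps of degree $p$ extensions of $F$, so they are at most $pw/(p-1)$. For this extension, then, $s=(p-1)(u_1+pu_2)\leq p(p+1)w$. Formula \eqref{eq:trace} gives
$$2w\leq\lceil s/p^2\rceil\leq w+\lceil w/p\rceil,$$
which is false for $w\geq2$. Hence $P$ is cyclic.

\emph{The case $i\geq2$.} Lemma \ref{lem:c} gives $(p-1)^2t_{i-1}\leq\cc_i<p$. So $p=2$, $t_1=\dots=t_{i-1}=1$ and $\cc_i=1$. Put $L'=L_{i-1}$, so that $v_{L'}(2)\geq4$. The jump of $L_i/L'$ is $2v_{L'}(2)-1$. By Kummer theory, $L_i=L'(\sqrt{1+\pi})$ for a uniformizer $\pi$ of $L'$.

Let $1\neq\sigma\in\Gal(L'/F)$. This group has exponent $2$, since its only jump is $1$. Write $\sigma\pi\equiv\pi+c\pi^2+c'\pi^3\pmod{\pi^4}$, where $c\neq0$ and $c'$ are Teichm\"uller representatives. Then $\pi=\sigma^2\pi\equiv\pi+(c^3+cc')\pi^4\pmod{\pi^5}$, so $c'=c^2$. Consequently
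$$\frac{\sigma(1+\pi)}{1+\pi}\equiv1+c\pi^2+(c^2+c)\pi^3\pmod{\pi^4}.$$
This element is a square, because $L_i/F$ is Galois. A square has no term in $\pi^3$ modulo $\pi^4$, so $c=1$. As $\sigma\mapsto c$ is injective, $[L':F]=2$. Thus $i=2$ and $G_1/G_2$ has order $2$. The group $G_0/G_1$ acts faithfully on $G_1/G_2$ \cite[IV, Proposition 9]{serre}, so $m=1$.

The first two upper jumps of $L/F$ are $1$ and $1+(t_2-1)/2=2w$. So every quadratic subextension other than $L_1$ has jump at least $2w$, and hence exactly $2w$. If $P$ is not cyclic, $L$ therefore contains a biquadratic extension $L''$ of $F$ with lower jumps $1$ and $4w-1$. Let $N$ and $Z$ be subgroups of order $2$ of $\Gal(L''/F)$ with these respective jumps, and write $J=I\cap L''=\pp_{L''}^{x+1}$. The exponents of $J^N\supseteq T_NJ$ differ by $\lfloor(x+1)/2\rfloor-\lfloor x/2\rfloor$. Those of $\ee_ZJ\supseteq J^Z$ differ by $\lfloor x/2\rfloor-\lfloor(x-1)/2\rfloor$. One of these numbers is $1$, contrary to Lemma \ref{lem:length}.
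\end{proof}

\section{The coefficient field $\Q_p$}\label{sec:Qp}

We prove Theorem \ref{thm:Qp}; Corollary \ref{coro:OL} 2) is its case $h=0$. Let $E=\Q_p$, so that $v_F(p)=em$. By Proposition \ref{pro:red}, we may assume that $G=G_0=P\rtimes C$.

Suppose that $L/K$ is not exceptional and that $I$ is free. Then $1\leq t_i\leq p^iem-p$, so \eqref{eq:congr} forces $t_i=\eta_i=1$ for all $i$ and $h\equiv1\pmod q$. This is \ref{Qp1}. Conversely, \ref{Qp1} implies freeness over $\Z_p[G]$, by Theorem \ref{thm:kock}.

It remains to treat the two families in Theorem \ref{thm:hopf} \ref{hopf2}. In both, $P=\langle\sigma\rangle$ is cyclic. For $0\leq j\leq k$, put
$$h_j=\lceil h/p^{k-j}\rceil,\qquad I_j=I\cap L_j=\pp_{L_j}^{h_j},\qquad\ee_j=\ee_{\Gal(L/L_j)}.$$
For $j\geq1$, let $Y_j=I_j\cap\ker\ee_{j-1}$, and let $x_j$ be the remainder of $h_j-1$ modulo $p$. The $x_j$ are the digits of $h-1$ modulo $q$, the units digit being $x_k$.

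Suppose that $\cc_j<p$. By \eqref{eq:trace} and \eqref{eq:idem}, the exponents of $\ee_{j-1}I_j\supseteq I_{j-1}$ are equal if $x_j\geq\cc_j$, and differ by $1$ otherwise. By Lemma \ref{lem:length}, freeness requires $x_j\geq\cc_j$. Under this condition,
\begin{equation}\label{eq:split}
I_j=I_{j-1}\oplus Y_j.
\end{equation}

\subsection{The case $\cc_1<p$}

By Lemma \ref{lem:c}, all the $\cc_j$ equal $\cc=\cc_1$. So condition a) is necessary. We assume it, and show that freeness is then equivalent to b).

By \eqref{eq:split}, $I=I_0\oplus Y_1\oplus\dots\oplus Y_k$. The summands are cut out by central idempotents of $\Q_p[G]$. Hence $I$ is free if and only if each summand is free over its associated order in the corresponding factor. The ideal $I_0$ is free over $\Z_p[C]$, by Theorem \ref{thm:kock}.

Fix $j\geq1$. The ring $\Z_p[G]$ acts on $Y_j$ through the order $\Gamma_j=\bigoplus_{c\in C}\Z_p[\zeta_{p^j}]c$, where $\sigma$ maps to $\zeta_{p^j}$. Its radical is $(\sigma-1)\Gamma_j$, with quotient $\mathbb F_p[C]$. By Lemma \ref{lem:proj} \ref{proj3}, $Y_j$ is projective over $\Gamma_j$, so it is determined by $\overline Y_j=Y_j/(\sigma-1)Y_j$.

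We compute the class of $\overline Y_j$ as a module over $\overline{E'}[C]$. The Grothendieck ring of such modules is $\Z[X]/(X^m-1)$, where $X$ is the class of $\pp_{L_j}/\pp_{L_j}^2$. Let $\rho=1+X+\dots+X^{m-1}$.

\begin{lem}\label{lem:top} We have
$$[\overline Y_j]=e\rho+\sum_{i=0}^{t_1-1}\big(X^{h_j+i}-X^{p(h_{j-1}+i)}\big).$$
\end{lem}
\begin{proof}
Put $t=t_j$ and $\tau=\sigma^{p^{j-1}}$. Let $\alpha\colon C\to\mathbb F_p^\times$ give the action of $C$ on $P/P^p$. Then $\alpha=X^t$ by \cite[IV, Proposition 9]{serre}. Hence $m\mid(p-1)t$, and so $m\mid\cc$.

The space $(\tau-1)L_j$ has dimension $p-1$ over $L_{j-1}$, so its valuations fill $p-1$ classes modulo $p$. These are the classes other than that of $t$. Thus $Y_j$ has the valuations $v\geq h_j$ with $v\not\equiv t$. By \eqref{eq:split}, $(\tau-1)Y_j=(\tau-1)I_j$, which has the valuations $v\geq h_j+t$ with $v\not\equiv t$.

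Since $t\equiv\cc\pmod p$, we can write $t=p\nu+\cc$ with $\nu\geq0$. The definition of $\cc$ then gives $t=p^{j-1}em+\nu$. As $h_j-1=p(h_{j-1}-1)+x_j$ with $\cc\leq x_j<p$, the integers $v\equiv t\pmod p$ in $[h_j,h_j+t)$ are $p(h_{j-1}+i)+\cc$ for $0\leq i<\nu$. Therefore
\begin{equation}\label{eq:class}
[Y_j/(\tau-1)Y_j]=p^{j-1}e\rho+\sum_{i=0}^{\nu-1}\big(X^{h_j+i}-X^{p(h_{j-1}+i)}\big).
\end{equation}
The sum depends only on $\nu$ modulo $m$. We have $\nu\equiv t_j\equiv t_1\pmod m$, because $\cc_{i+1}=\cc_i$ means that $t_{i+1}-t_i=p^iem$. So we may replace $\nu$ by $t_1$.

The class of $(\sigma-1)^iY_j/(\sigma-1)^{i+1}Y_j$ is $\alpha^i[\overline Y_j]$. In $\Z_p[\zeta_{p^j}]$, the elements $\tau-1$ and $p$ have valuations $p^{j-1}$ and $p^{j-1}(p-1)$. By the normal basis theorem, $[Y_j/pY_j]=p^{j-1}(p-1)e\rho$. As $\alpha^{p-1}=1$, we deduce that $(1+\alpha+\dots+\alpha^{p-2})[\overline Y_j]=(p-1)e\rho$. Hence
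$$[Y_j/(\tau-1)Y_j]=[\overline Y_j]+(p^{j-1}-1)e\rho,$$
and comparison with \eqref{eq:class} proves the lemma.
\end{proof}

The sum in Lemma \ref{lem:top} has coefficients in $\{-1,0,1\}$. Since $e\geq2$, every character of $C$ occurs in $\overline Y_j$. So $\Gamma_j$ is a summand of a direct sum of copies of $Y_j$, and it is therefore the associated order of $Y_j$. Now $Y_j$ is $\Gamma_j$-free if and only if $\overline Y_j$ is $\mathbb F_p[C]$-free. The simple $\mathbb F_p[C]$-modules correspond to the orbits $O$ of multiplication by $p$ on $\Z/m\Z$. Freeness means that, for each $O$, the coefficients of the $X^v$ with $v\in O$ add up to $e|O|$. As $pO=O$, this says that
$$\#\{0\leq i<t_1\,\mid\,h_j+i\in O\}=\#\{0\leq i<t_1\,\mid\,h_{j-1}+i\in O\}.$$
Requiring this for $1\leq j\leq k$ is condition b).

\subsection{The case $p=2$, $t_1=1$, $\cc_2=1$}

Here $m=1$ and $t_2=4e-1$, and Lemma \ref{lem:c} gives $\cc_j=1$ for all $j\geq2$. So freeness requires $x_j=1$ for $j\geq2$. By \eqref{eq:trace}, the exponents of $I_0$ and of the trace of $I_1$ to $F$ differ by $x_1$. So freeness also requires $x_1=0$, by Lemma \ref{lem:length}. Together, these conditions say that $h\equiv q/2\pmod q$.

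Conversely, if they hold, then $I=I_1\oplus Y_2\oplus\dots\oplus Y_k$ by \eqref{eq:split}. The ideal $I_1$ is free over $\Z_2[\Gal(L_1/F)]$, by Theorem \ref{thm:kock}, and each $Y_j$ is free over the discrete valuation ring $\Z_2[\zeta_{2^j}]$. Hence $I$ is free. This completes the proof of Theorem \ref{thm:Qp}.

\begin{rmk}\normalfont Case \ref{Qp3} occurs over every ramified $K/\Q_2$. Let $\psi$ be a quadratic character of $K^\times$ with jump $1$. Since $-1\in U^2$, we have $\psi(-1)=1$, so $\psi=\chi^2$ for a character $\chi$ of order $4$. By the proof of Lemma \ref{lem:c}, the upper jump of $\chi$ is at most $2e$. If it is smaller, multiply $\chi$ by the character of $K(\sqrt{\pi_K})$, whose jump is $2e$. The resulting cyclic quartic extension has $t_1=1$ and $t_2=4e-1$.
\end{rmk}

\section*{AI declaration}

The proofs and the text of this paper were produced by Claude, an AI model developed by Anthropic.

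\end{document}
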